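\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\J}{\mathfrak{I}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tz}{\tilde z}
\newcommand{\ty}{\tilde y}
\newcommand{\tW}{\widetilde W}

\title{Shellability of the Bruhat order on twisted involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

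\begin{document}

\begin{abstract}
Incitti conjectured that the Bruhat order on the involutions of any Coxeter group $W$ has EL-shellable intervals. We prove that all intervals are shellable unless $W$ has a reflection subgroup of one of five types: $B_3$, $D_4$, $H_3$, $\widetilde G_2$, or the triangle group $(2,3,7)$. The result extends to twisted involutions under a condition on the twist. The proof combines Dyer's reflection orders with the word property of Hansson and Hultman.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

One of the basic theorems about a Coxeter system $(W,S)$ concerns the topology of its Bruhat order. A finite, bounded, graded poset is \emph{shellable} if its maximal chains can be ordered so that, whenever $c'$ precedes $c$, some $c''$ preceding $c$ satisfies $c'\cap c\subseteq c''\cap c$ and $|c\setminus c''|=1$.

\begin{Thm}[\cite{BW}]\label{BWthm}
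Every interval in the Bruhat order on $W$ is shellable.
\end{Thm}

Given an involutive automorphism $\theta$ of $(W,S)$, consider the set
\[
\J(\theta)=\{w\in W\mid \theta(w)=w^{-1}\}
\]
of \emph{twisted involutions}, with the induced order. Richardson and Springer~\cite{RS} studied this poset in connection with Borel orbits on symmetric varieties. The Bruhat order on $W$ is the special case in which $\theta$ interchanges the factors of $W\times W$. Much of the combinatorics of $W$ has been carried over to $\J(\theta)$, including the exchange and subword properties \cite{H2,H3} and the word property \cite{HH}. Our aim is to carry over Theorem~\ref{BWthm}.

For $\theta=\id$ and $W$ of type $A$, $B$, or $D$, Incitti~\cite{I1,I2} constructed EL-labellings from explicit descriptions of the cover relations. He conjectured that such labellings exist in every Coxeter group. Hultman proved that all open intervals in $\J(\theta)$ are homology spheres over $\mathbf Z_2$ \cite{H1}, and later that they are PL spheres \cite{H2}. Whether the spheres are shellable was left open in \cite[Section~4]{H2}.

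Bj\"orner and Wachs prove Theorem~\ref{BWthm} by labelling a chain with the positions of the letters deleted from a reduced word. This fails for involutions already in $S_4$. In the notation of Section~\ref{notation}, the two chains from $\ul s_1\ul s_2\ul s_3\ul s_2$ down to $\ul s_2\ul s_3=\ul s_3\ul s_2$ receive the labels $(4,1)$ and $(2,1)$, and neither is increasing. The cause is the relation $\ul s_2\ul s_3=\ul s_3\ul s_2$, one of the initial moves classified in \cite{HH}.

Say that a Coxeter group of rank three has type $(2,3,m)$ if these are the orders of the products of two distinct generators. For $m=4,5,6$ this is type $B_3$, $H_3$, $\widetilde G_2$. Our main result reads as follows.

\begin{Thm}\label{MT}
Suppose that $W$ has no reflection subgroup of type $D_4$, and none of type $(2,3,m)$ with $4\le m\le7$. Then every interval in the Bruhat order on the involutions of $W$ is shellable.

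More generally, every interval in $\J(\theta)$ is then shellable, provided that $\theta$ acts trivially on each $\theta$-stable standard parabolic subgroup of type $A_3$ or $I_2(2k+1)$.
\end{Thm}

\begin{Remarks}
This falls short of Incitti's conjecture in two respects. The five types are excluded, and the shellings are not shown to come from EL-labellings.

For $\theta=\id$, the three finite types in the list are those for which the word property requires a move in more than two letters \cite[Theorem~1.2]{HH}. The other two are excluded in order to control how moves in two letters overlap; see Lemmas~\ref{intact} and~\ref{critical}.
\end{Remarks}

The paper is organised as follows. Section~\ref{notation} collects notation and known results. In Section~\ref{cuts}, we show how linear functionals on the span of the roots break an interval into shorter ones. Section~\ref{proof} treats the intervals on which the natural functionals give no information, and completes the proof of Theorem~\ref{MT}. Some special cases are recorded in Section~\ref{special}.

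\section{Notation and preliminaries}\label{notation}

For background, see \cite{BB}. An interval involves finitely many generators, so we assume that $S$ is finite. Two generators are \emph{neighbours} if they do not commute.

Let $V$ be the geometric representation, with basis $\{\al_s\}$ and form $(\al_s,\al_t)=-\cos(\pi/m(s,t))$. The automorphism $\theta$ permutes the basis. For $M\subseteq S$, we write $W_M$, $V_M$, and $\Phi_M$ for the parabolic subgroup, the subspace, and the roots belonging to $M$, and $w_M$ for the longest element of a finite $W_M$. Let $\{\om_s\}$ be the dual basis, $\om_M=\sum_{s\in M}\om_s$, and $h=\om_S$. Then $h(\be)\ge1$ for every positive root $\be$. Composition of linear maps is written as juxtaposition.

The \emph{left inversions} of $a\in W$ are the roots $\ga>0$ with $a^{-1}\ga<0$. A root that is a positive combination of left inversions is again one. Since there are finitely many,
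\begin{equation}\label{finite}
(\ga,\ga')>-1\quad\text{for any two left inversions of $a$.}
\end{equation}
A \emph{prefix} of $a$ is the product of an initial segment of a reduced word for $a$, and $a_M$ is the longest prefix in $W_M$. A cover $x\lessdot y$ in $W$ satisfies $y=xs_\be=s_\ga x$, where $\be$ and $\ga=x\be$ are positive. They are the \emph{root} and the \emph{left root} of the cover.

\begin{Lemma}[Dyer \cite{D1,D2,D3}]\label{dyer}
\leavevmode
\begin{itemize}
\item[(a)] A reflection subgroup $W'$ has canonical Coxeter generators, and its positive roots are non-negative combinations of their roots. It has rank at most two if its roots lie in a plane. A coset of $W'$ has a unique shortest element, and multiplication by that element identifies the directed Bruhat graph of $W'$ with the subgraph induced on the coset.
\item[(b)] In a Bruhat interval of length two, the four roots lie in a plane, and so do the four left roots.
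\item[(c)] Let $\f\in V^*$ and $S=\{s_1,\ldots,s_n\}$. Order the positive roots lexicographically by $(\f(\be),\om_{s_1}(\be),\ldots,\om_{s_n}(\be))/h(\be)$, and label covers by their roots. Then each interval has a unique increasing maximal chain, and it is lexicographically first.
\end{itemize}
\end{Lemma}

\begin{Lemma}[\cite{OR}]\label{coset}
A non-empty intersection of a lower Bruhat interval with a coset of $W_M$ has a unique maximal element.
\end{Lemma}

For $z\in\J=\J(\theta)$ and $s\in S$, put $z\ul s=zs$ if $\theta(s)z=zs$, and $z\ul s=\theta(s)zs$ otherwise. Every $z\in\J$ equals $\ul s_1\cdots\ul s_k:=e\ul s_1\cdots\ul s_k$ for some word. The least such $k$ is the rank $\rho(z)$, and the word is then a \emph{reduced $\ul S$-expression}. We write $[u,w]$ for intervals in $\J$ and $[u,w]_W$ for intervals in $W$.

\begin{Lemma}[\cite{H1,H2,H3}]\label{basic}
The poset $\J$ is graded by $\rho$, and its open intervals are PL spheres. We have $z\ul s<z$ if and only if $zs<z$. In that case, $z\ul s$ is obtained by deleting a letter from any reduced $\ul S$-expression for $z$, and $y\le z$ implies $y\ul s\le z$. Finally, $y\le z$ if and only if any given reduced $\ul S$-expression for $z$ has one for $y$ as a subword.
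\end{Lemma}

It follows by induction that, for any word $\epsilon$, the elements with a reduced $\ul S$-expression contained in $\epsilon$ have a maximum $\Delta(\epsilon)$. It is found by reading $\epsilon$ and skipping the letters that would lower the rank.

If $\ul s_1\cdots\ul s_k$ is a reduced $\ul S$-expression for $z$, we call $a=s_1\cdots s_k$ a \emph{half} of $z$. It has length $k$, and each of its reduced words is a reduced $\ul S$-expression for $z$ \cite{RS,HMP}. (Halves are called atoms in \cite{HMP}, but we need that word for posets.)

A \emph{move pair} is a $\theta$-stable set $M=\{s,t\}$ with $m=m(s,t)<\infty$, where $m\ge3$ is required if $\theta(s)=s$. Its \emph{move length} is $\lfloor m/2\rfloor+1$ if $\theta(s)=s$, and $\lceil m/2\rceil$ otherwise. This is the rank of $w_M$, so it bounds $\ell(a_M)$ for every half $a$. If equality holds, the \emph{move on $M$} replaces $a_M$ with the other element of $W_M$ of the same length.

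\begin{Thm}[{Hansson and Hultman \cite[Corollary~5.1]{HH}}]\label{word}
Suppose there is no $\theta$-stable standard parabolic subgroup of type $B_3$, $D_4$, or $H_3$ on which $\theta$ is trivial, and none of type $A_3$ on which it is non-trivial. Then the halves of any $z\in\J$ are connected by moves.
\end{Thm}

\begin{Lemma}\label{halves}
\leavevmode
\begin{itemize}
\item[(a)] If $z\lessdot z'$ in $\J$, each half $a'$ of $z'$ covers exactly one half $a$ of $z$.
\item[(b)] If $x\in W$ covers a half of $z$ and is not a half of any element, then it covers two halves of $z$.
\item[(c)] Let $a\lessdot a'$ have left root $\ga$. If $\ga\in\Phi_M$, then $a_M=s_\ga a'_M\lessdot a'_M$. Otherwise $a'_M$ is a prefix of $a_M$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Existence follows from Lemma~\ref{basic}. Let $r$ be the last letter of a reduced word for $a'$. If $zr>z$, this letter must be the deleted one. If $zr<z$, it cannot be, and we apply induction to $z\ul r\lessdot z'\ul r$.

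(b) Read a reduced word $\epsilon$ for $x$ as an $\ul S$-expression, and let $j$ be the first position where the rank drops. By Lemma~\ref{basic}, there is $i<j$ such that deleting either letter $i$ or letter $j$ preserves $\Delta(\epsilon)\ge z$. Both resulting words have $\rho(z)$ letters, so they are reduced $\ul S$-expressions for $z$.

(c) Use a reduced word for $a'$ that begins with one for $a'_M$.
\end{proof}

A pair $(a,a')$ as in (a) is an \emph{insertion} for the cover $z\lessdot z'$.

Call a $\theta$-stable set $L\subseteq S$ \emph{split} if $W_L$ is finite and $\theta w_L=-1$ on $V_L$. Every $z\in\J$ can be written
\begin{equation}\label{normal}
z=\theta(x)^{-1}w_Lx,\qquad \ell(z)=\ell(w_L)+2\ell(x),\qquad L\text{ split};
\end{equation}
compare \cite{Sp}. Indeed, shorten $z$ by twisted conjugations with generators for as long as possible. Then $z\al_s=-\theta\al_s$ for all $s$ in the right descent set $L$, so $zw_L$ has no descents. If $b$ is a half of $w_L$, we call $bx$ a \emph{normal half} of $z$, with \emph{core} $L$.

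By the classification of finite Coxeter groups, the hypotheses of Theorem~\ref{MT} imply the following conditions, which are the ones we shall use.
\begin{itemize}
\item[(H1)] No reflection subgroup has type $D_4$ or $(2,3,m)$ with $4\le m\le7$.
\item[(H2)] Every component of a split set has type $A_1$ or $I_2(2k)$.
\end{itemize}
Under (H2), Theorem~\ref{word} applies, and $\theta$ fixes split sets pointwise.

\section{Shellings from linear functionals}\label{cuts}

\subsection{Cuts}

Let $P$ be a finite, bounded, graded poset. When covers carry signs, the sign of an atom $z'$ of $[z,y]$ is that of $z\lessdot z'$, and a \emph{zero chain} is a saturated chain all of whose covers have sign zero.

\begin{Defn}
A \emph{cut} with domain $Z\subseteq P$ assigns a sign $-$, $0$, or $+$ to each cover $z\lessdot z'$ with $z\in Z$. We require that $z'\in Z$ if the sign is zero, and that the following hold for $z\in Z$.
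\begin{itemize}
\item[(C1)] If $z\lessdot z'$ is zero and $z'\lessdot y$ is negative, then $[z,y]$ has a negative atom.
\item[(C2)] If $z\lessdot z'$ is zero, $z'\le y$, and $[z',y]$ has no negative atom, then neither has $[z,y]$.
\item[(C3)] If there is a zero chain from $z$ to $y$, then all covers in $[z,y]$ are zero.
\item[(C4)] For each $y$, at most one $q\le y$ is the end of a zero chain from $z$ and is such that $[q,y]$ has only positive atoms.
\end{itemize}
A \emph{sweep} at $z$ is a finite sequence of cuts with $z$ in their domains, along which each cover of $z$ has signs $+\cdots+0-\cdots-$. A family of cuts is \emph{closed} if, for each member $\chi$ and each $z$ in its domain, there is a sweep at $z$ that consists of members and includes $\chi$.
\end{Defn}

The next lemma is a version of lexicographic shellability \cite{BW} that tolerates ties.

\begin{Lemma}\label{glue}
Suppose all proper subintervals of $P$ are shellable. If a closed family contains a sweep at $\hat0$ in which no cut is zero on all atoms, then $P$ is shellable.
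\end{Lemma}

\begin{proof}
Fix a sweep $\Sigma(\chi,z)$ including $\chi$ for each $\chi$ and $z$, so that $\Sigma(\chi_0,\hat0)$ is the given one for some $\chi_0$. For a maximal chain $c=(z_0\lessdot\cdots\lessdot z_n)$, let $\chi_i$ be the cut in $\Sigma(\chi_{i-1},z_{i-1})$ that is zero on $z_{i-1}\lessdot z_i$. Let the label $l_i$ be its position minus that of $\chi_{i-1}$. Thus $l_i$ has the sign which $\chi_{i-1}$ gives to this cover.

Break $c$ into \emph{runs} at those $z_i$, $0<i<n$, with $l_{i+1}\ne0$. By (C3), replacing a run by another saturated chain with the same ends changes neither the labels nor the cuts $\chi_i$. Such replacements divide the maximal chains into classes. By (C3) and the hypothesis, each run spans a proper subinterval. Order the classes lexicographically by label sequence, breaking ties arbitrarily. Order each class by the lexicographic product of shellings of these subintervals.

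Let $c'$ precede $c$. If they belong to the same class, the required $c''$ exists in that class. If $l_{i+1}<0$ for some $z_i\in c\setminus c'$, then (C1) lets us replace $z_i$ so as to lower $l_i$, and this gives $c''$. It remains to show that if there is no such $z_i$, then $c$ and $c'$ do belong to the same class.

Let $z<y$ be consecutive elements of $c\cap c'$, and assume that the labels and cuts of the two chains agree up to $z$. By (C2) and downward induction, each step $z_{i-1}\lessdot z_i$ of $c$ between $z$ and $y$ has the least label available in $[z_{i-1},y]$. Since $c'$ precedes $c$, the first steps after $z$ have the same label. So they are zero for the same cut, and $[z,y]$ has no negative atom for that cut. By (C1), none appears along a zero chain. Hence $c$ takes zero steps until it reaches the element $q$ of (C4). If $c'$ stopped taking zero steps before reaching $q$, its next label would be positive, and it would come after $c$. Thus $q\in c\cap c'$, so $q=y$. The labels and cuts therefore agree up to $y$, and between $z$ and $y$ the chains differ only within a run. Induction on $z$ finishes the proof.
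\end{proof}

\subsection{Invariant functionals}

\begin{Lemma}\label{ordinary}
For $\f\in V^*$, the signs of $\f$ on the roots of the covers form a cut on any interval in $W$.
\end{Lemma}

\begin{proof}
Use the order of Lemma~\ref{dyer}(c). In (C1) the given chain is decreasing, so the other chain begins with a smaller root. That root is not zero, since otherwise $\f$ would vanish on the plane of Lemma~\ref{dyer}(b). The same plane shows that changing one interior element of a zero chain gives a zero chain. Such changes connect all maximal chains of an interval, which proves (C3).

Suppose there is a zero chain from $z$ to $z'$, and $[z',y]_W$ has no negative atom. The increasing chain of $[z',y]_W$ consists of zero covers up to some $q$, followed by positive ones. By (C3), the increasing chain of $[z,q]_W$ is zero. So the increasing chain of $[z,y]_W$ also consists of zero covers up to $q$, followed by positive ones. This proves (C2) and (C4).
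\end{proof}

For $z\in\J$, the linear map $\sigma_z=\theta z$ is an involution of $V$. Let
\[
E(z)=\{\f\in V^*\mid\f\sigma_z=\f\}
\]
be the space of functionals \emph{invariant} at $z$. It contains $h_z=h+h\sigma_z$, which is positive on the root of every cover of $z$ in $W$. Let $W_\f$ be the group generated by the reflections whose roots lie in $\ker\f$.

\begin{Lemma}\label{linear}
Let $\f\in E(z)$ and $z\lessdot z'$ in $\J$. Then $\f(\be)/h_z(\be)$ has the same value, called the \emph{slope}, for the roots $\be$ of all atoms of $[z,z']_W$. On any interval in $\J$, the signs of the slopes form a cut with domain $\{z\mid\f\in E(z)\}$, and these cuts form a closed family. Moreover, the negative atoms of $[z,y]$ form a connected graph, where two atoms are adjacent if some element of $[z,y]$ covers both.
\end{Lemma}

\begin{proof}
As in \cite{H1}, view $\J$ as the fixed set of the poset automorphism $\iota(x)=\theta(x)^{-1}$. It sends a cover $x\lessdot xs_\be$ to a cover with root $\theta x\be$, and $\f(\theta x\be)=\f(\be)$ if $x\in zW_\f$.

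Let $z<y$ in $\J$, and let $\mu$ be the least value of $\f/h_z$ on the atoms of $[z,y]_W$. Apply Lemma~\ref{ordinary} to $\f-\mu h_z$, and follow zero covers from $z$ as far as possible. By (C1) we arrive at the element $q>z$ of (C4), and $\iota(q)=q$ by uniqueness. Hence $[z,y]$ has an atom $z'\le q$, and $\f-\mu h_z$ vanishes on all roots in $[z,z']_W$. For $y=z'$ this proves the first claim. In general it shows that $[z,y]$ and $[z,y]_W$ have the same least slope. If $z\lessdot z'$ is zero, then $z'\in zW_\f$, so $\f\in E(z')$. Now (C1)--(C4) follow from Lemma~\ref{ordinary}, and the functionals $\f-\mu h_z$, $\mu\in\R$, provide the sweeps.

The atoms of least slope are the atoms of $[z,q]$. They form a connected graph because the open interval is a sphere. By (C2) and (C1), any other atom is adjacent to one of smaller slope.
\end{proof}

These signs can be read off from halves.

\begin{Lemma}\label{insertion}
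Let $\f\in E(z)$, and let $\be$ be the root of an insertion for $z\lessdot z'$. Then the sign of this cover is the sign of $\f(\be)$.
\end{Lemma}

\begin{proof}
Let the insertion be $(a,a')$, and fix a reduced word for $a'$, with last letter $r$. If $r$ is the deleted letter, then $\be=\al_r$ is the root of the atom $zr$ of $[z,z']_W$. Otherwise, $r\be$ is the root of an insertion for $z_1=z\ul r\lessdot z_1'=z'\ul r$, and we use induction. Either $\sigma_z=r\sigma_{z_1}r$, or $\sigma_z=\sigma_{z_1}r$ and $\sigma_z\al_r=-\al_r$. In both cases $\f r\in E(z_1)$. By linearity, it suffices to prove that $\f(\be)=0$ forces slope zero, and that $h_z(\be)\ge0$.

Suppose $\f(\be)=0$. By induction, $\f r$ vanishes on all roots in $[z_1,z_1']_W$. First let $\f(\al_r)=0$. The coset $z_1W_\f$ is $\iota$-stable, hence stable under $\theta(r)$ on the left as well as $r$ on the right. For $x\in[z,z']_W$, the least element of $\{e,\theta(r)\}x\{e,r\}$ lies in $[z_1,z_1']_W$. So $[z,z']_W\subseteq z_1W_\f$, and the slope is zero. Next let $\f(\al_r)\ne0$. Then $z=\theta(r)z_1r$, and neither $z_1r$ nor $\theta(r)z_1$ is below $z_1'$. For an atom $x=z_1s_\ga$ of $[z_1,z_1']_W$, the lifting property shows that $xr$ and $\theta(r)x$ are distinct and longer than $x$. Thus $\theta(r)xr$ is an atom of $[z,z']_W$, and $\f$ vanishes on its root $r\ga$.

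By induction, $h_z(\be)$ has the sign of $h_z(r\ga)=h_z(r\sigma_{z_1}\ga)$, where $\ga$ is the root of any atom of $[z_1,z_1']_W$. If $\al_r\in\{\ga,\sigma_{z_1}\ga\}$, this number is $h(-\sigma_z\al_r)-1\ge0$. Otherwise both $r\ga$ and $\sigma_zr\ga$ are positive roots.
\end{proof}

\begin{Lemma}\label{subgroup}
Let $\f\in E(u)$, and suppose all covers in $[u,w]$ are zero. Then $[u,w]$ is isomorphic to an interval of twisted involutions in $W_\f$. The isomorphism preserves differences of lengths, and the image of $z$ has length $|\{\be>0\mid z\be<0,\ \f(\be)=0\}|$. Conditions \textup{(H1)} and \textup{(H2)} pass to $W_\f$.
\end{Lemma}

\begin{proof}
The coset $uW_\f$ is $\iota$-stable and contains $[u,w]_W$. Its shortest element $x$ is fixed by $\iota$, so $\iota(xy)=x\theta'(y)^{-1}$, where $\theta'(y)=x^{-1}\theta(y)x$. By Lemma~\ref{dyer}(a), the involution $\theta'$ preserves the Bruhat graph of $W_\f$, hence its generators, and $y\mapsto xy$ gives the isomorphism and the lengths.

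Condition (H1) is clearly inherited. Let $L'$ be split for $\theta'$, and put $z=xw_{L'}$. The roots of $W_{L'}$ are those $\be\in\ker\f$ with $\sigma_z\be=-\be$. By \eqref{normal}, they form the intersection of $\ker\f$ with a conjugate of some $\Phi_L$, $L$ split. This gives (H2).
\end{proof}

\section{Shellability beyond invariant functionals}\label{proof}

The cuts above cannot separate the atoms of $P=[u,w]$ when $\dim E(u)=1$. In that case we use certain functionals that are not invariant. They become invariant after a generator is added to $S$, which disables some of the moves. (Adding generators with infinite bonds is reminiscent of the thickening used by Bao and He~\cite{BH}.)

Until Subsection~\ref{final}, we assume (H1), (H2), and the following.
\begin{equation}\label{setting}
\parbox{0.85\textwidth}{The element $u$ has a normal half with core $J$, the set $C=S\setminus J$ is a single $\theta$-orbit, and every component of $J$ has a neighbour in $C$.}
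\end{equation}
By symmetry, each element of $C$ then has a neighbour in each component of $J$.

\subsection{Lemmas}

Let $F(z)$ be the set of left descents of halves of $z$. Both letters of any move between halves of $z$ belong to $F(z)$. The \emph{frame} of $\f$ at a half $a$ is $\la=\f a^{-1}$. The value of $\f$ on the root of an insertion $(a,a')$ is the value of $\la$ on its left root. If this value is zero, the frames at $a$ and $a'$ are equal.

\begin{Lemma}\label{frames}
Let $a$ be a half of $z$ and $\la=\f a^{-1}$.
\begin{itemize}
\item[(a)] Let $\f\in E(z)$. Then $\la\theta=\la$, and $\la$ vanishes on $V_L$ whenever $L$ is split and a half of $w_L$ is a prefix of $a$. If $\la$ is non-zero on $n$ left inversions of $a$, then $\f$ is non-zero on $2n$ of the roots $\be>0$ with $z\be<0$.
\item[(b)] Let $\la\theta=\la$. Then $\f\in E(z)$ if $a$ is normal with core $L$ and $\la$ vanishes on $V_L$. The same holds for any $a$ if $\la$ vanishes on $V_{F(z)}$.
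\end{itemize}
\end{Lemma}

\begin{proof}
For $z=z_1\ul r>z_1$, we have seen that $\f\in E(z)$ implies $\f r\in E(z_1)$, and the converse holds if $z=\theta(r)z_1r$. The space $E(w_L)$ consists of the $\theta$-invariant functionals vanishing on $V_L$. The positive roots made negative by $z$ are the $r$-images of those for $z_1$, together with $\al_r$ and $-\sigma_z\al_r$; if these two coincide, $\f$ vanishes on them. Everything but the last sentence follows by induction. For that, note that all halves lie in $W_{F(z)}a$, and that $F(z)$ contains every core.
\end{proof}

Suppose $K=\{s,t\}$ is a component of $J$, with $m(s,t)=2k\ge4$. Let $b_1=sts\cdots$ and $b_2=tst\cdots$ have length $k+1$. Number the positive roots of $\Phi_K$ as
\[
\be_j=\frac{\sin j\kappa}{\sin\kappa}\,\al_s+\frac{\sin(j-1)\kappa}{\sin\kappa}\,\al_t,\qquad 1\le j\le2k,\quad\kappa=\frac{\pi}{2k}.
\]
Call $z$ \emph{intact} if it has a half with prefix $b_1$ or $b_2$. For example, $u$ is intact.

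\begin{Lemma}\label{intact}
If $z$ is intact, then $F(z)\subseteq J$. Its halves are the elements $b_1v$ and $b_2v$, where $v$ ranges over a set $A'$ that is connected by moves within $J\setminus K$.
\end{Lemma}

\begin{proof}
Let a half $a$ have prefix $b_1$, so that $\be_1,\ldots,\be_{k+1}$ are left inversions. It suffices to show that no $c\in C$ is a left descent of $a$ or takes part in a move applicable to $a$. Put $x=\cos(\pi/m(s,c))$ and $y=\cos(\pi/m(t,c))$. Then
\[
-(\al_c,\be_k)=\frac{x+y\cos\kappa}{\sin\kappa},\qquad-(\al_c,\be_{k+1})=\frac{x\cos\kappa+y}{\sin\kappa}.
\]
Both numbers exceed $1$ if $xy\ne0$. If $xy=0$, then $x+y\ge1/\sqrt2$, or else $x+y=1/2$ and $k\ge4$ by (H1). So one of the numbers is always at least $1$. By \eqref{finite}, neither $\al_c$ nor $j\al_c$, $j\in J\setminus K$, is a left inversion. As $t$ is not a left descent, only a move on $\{s,c\}$ remains, with prefix $sc\cdots$. Now $(s\al_c,\be_{k+1})=(\al_c,\be_{k+1})\le-1$, unless $y=0$ and $m(s,c)\ge4$. In that case $scs$ is a prefix, and $(sc\al_s,st\al_s)=1-2x^2-2\cos^2\kappa\le-1$.
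\end{proof}

Let $\emptyset\ne D\subseteq J$. Form $\tW$ by adding a $\theta$-fixed generator $d$, with $m(d,r)=\infty$ for $r\in D$ and $m(d,r)=2$ for $r\in S\setminus D$. Clearly $\tW$ satisfies (H2). It satisfies (H1) too: it is an amalgam of $W$ and $W_{S\setminus D}\times\langle d\rangle$, and the groups in (H1) have property FA \cite[I.6.5]{Se}.

Let $\widetilde P$ be the set of twisted involutions of $\tW$ that have a half $dx$ with $x\in W$. It is order-convex by Lemma~\ref{basic}. By Theorem~\ref{word}, the other halves of such an element arise by applying to $x$ moves on pairs disjoint from $D$. If $\epsilon$ is a reduced $\ul S$-expression for $z\in\J$, then $\ul d\epsilon$ is reduced, since $\Delta(\ul d\epsilon)>z$. We call the element $\tz$ that it represents a \emph{lift} of $z$. If $z\le y$, every lift of $y$ lies above a lift of $z$, so chains can be lifted from the top.

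Call $z$ \emph{regular} if no move on a pair meeting $D$ applies to a half of $z$. Then $z$ has just one lift. Let $E'(\tz)\subseteq V^*$ consist of the restrictions of the functionals in $E(\tz)$.

\begin{Lemma}\label{lifts}
Let $\tz$ be a lift of $z$, with half $da$.
\begin{itemize}
\item[(a)] We have $E(z)\subseteq E'(\tz)$. If $\la\theta=\la$ and $\la(\al_r)=0$ for all $r\in F(\tz)\cap S$, then $\la a\in E'(\tz)$. In particular, $\om_ra\in E'(\tz)$ for $r\in D$.
\item[(b)] If $a$ is normal, and $L_D$ is the union of the components of its core that meet $D$, then $\ell(\tz)\le\ell(z)+1+|L_D|$.
\item[(c)] If $D=\{s\}$ and $z$ is regular, then $E'(\tz)=E(z)+\R\om_sa$. This equals $E(z)$ if $s\notin F(z)$. If $s$ is a left descent of $a$, then $\la a\in E'(\tz)$ is invariant at $z$ if and only if $\la(\al_s)=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Extend frames by $\la(\al_d)=0$ and use Lemma~\ref{frames}(b) in $\tW$. For the first claim, take $da$ normal, with core $L$; then a half of $w_{L\setminus\{d\}}$ is a prefix of $a$, and Lemma~\ref{frames}(a) applies.

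For (b) and (c), take $a$ normal with core $L$, and put $L'=L\setminus L_D$. Then a half of $w_{L'\cup\{d\}}$ is a prefix of $da$. Hence $\ell(\tz)\le2\rho(\tz)-|L'|-1$, while $\ell(z)=2\rho(z)-|L|$. In (c) we have $L_D\subseteq\{s\}$, and $\om_sa$ is the same for all halves, so Lemma~\ref{frames} gives the result.
\end{proof}

An element of $\widetilde P$ that covers a lift, but is not itself a lift, is called \emph{hidden}. When intact elements are considered, $D\subseteq K$ is understood.

\begin{Lemma}\label{hidden}
The lift of a regular element has no hidden covers. An intact $z$ has two lifts $\tz_1,\tz_2$, with halves $db_1v$ and $db_2v$, respectively. Each half of a hidden cover of $\tz_i$ is $dbv$, where $v\in A'$ and $b\in W_K$ has length $k+2$. Every $\ty\in\widetilde P$ above both lifts lies above such a cover.
\end{Lemma}

\begin{proof}
The lifts are given by Lemma~\ref{intact}. Let $dx$ be a half of a hidden cover of a lift of $z$. By Lemma~\ref{halves}(b), $x$ covers two halves of $z$. By Lemma~\ref{halves}(a) in $\tW$, they belong to different lifts. So $z$ is not regular. If $z$ is intact, the halves are $b_1v$ and $b_2v'$, and $b_2b_1^{-1}\cdot v'v^{-1}\in W_K\times W_{J\setminus K}$ is a product of two reflections. Since $b_2b_1^{-1}$ is a non-trivial rotation, $v=v'$ and both reflections lie in $W_K$. Thus $x=bv$.

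Let $\ty$ have half $dy$. Then $y$ lies above some $b_1v$ and $b_2v'$, which belong to one coset of $W_J$. By Lemma~\ref{coset}, $y\ge bv$ for some $b$ of length $k+2$. A word for $dbv$ contains reduced $\ul S$-expressions for both lifts, so it is reduced as an $\ul S$-expression.
\end{proof}

Suppose $\f\in E'(\tz)$. By Lemma~\ref{insertion}, the sign of a cover of $\tz$ in $\widetilde P$ is the sign of $\f$ on the root of any insertion; in particular, it does not depend on how $\f$ is extended. An intact $z$ is \emph{balanced} if $\f\in E'(\tz_1)\cap E'(\tz_2)$ and the hidden covers are positive at $\tz_1$ and negative at $\tz_2$.

\begin{Lemma}\label{diamond}
Let $z$ be balanced, let $\tilde x$ be a hidden cover of its lifts, and let $\tilde x\lessdot\ty\in\widetilde P$. Let $\tilde x_i\ne\tilde x$ be the other atom of $[\tz_i,\ty]$, and suppose $\tilde x_2$ is not hidden. Then $\tilde x_1$ is negative if $\tilde x_2$ is negative, and also if $\tilde x_2$ is zero and $\ty$ is a lift.
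\end{Lemma}

\begin{proof}
Choose halves $dy\gtrdot dbv\gtrdot db_iv$, and let $x_i\ne bv$ be the other atom of $[b_iv,y]_W$. We claim that $dx_i$ is a half of $\tilde x_i$. If not, Lemma~\ref{halves} shows that $x_i$ covers another $b_iv'$ with $v'\in A'$. The left roots of these two covers then lie in $\Phi_{J\setminus K}$. So $y=bb_i^{-1}x_i$ covers both $bv$ and $bv'$, contrary to Lemma~\ref{halves}(a).

Let $\xi_i$, $\zeta_i$, and $\eta$ be the roots of $b_iv\lessdot bv$, $b_iv\lessdot x_i$, and $bv\lessdot y$. Let $\ga_i\in\Phi_K$ be the left root of $b_iv\lessdot bv$. Since $\tilde x_2$ is not hidden, the left root of $bv\lessdot y$ is not in $V_K$. Hence $\ga_i$ is a simple root of the dihedral group generated by the left reflections of $[b_iv,y]_W$. Let $\delta_i$ be the other one, and use Lemma~\ref{dyer}(a). If $\ga_i$ is a left inversion of $y$, then $y=s_{\ga_i}x_i$ and $\zeta_i=\eta$. Otherwise $y=s_{\delta_i}bv$. Then $bv$ maps $\eta$ to $\delta_i$, maps $\xi_i$ to $-\ga_i$, and maps $\zeta_i$ to a non-simple positive root of the dihedral group. So
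\[
\zeta_i=p_i\eta-q_i\xi_i,\qquad p_i>0,\quad q_i\ge0,
\]
where $q_i=0$ only if $\ga_i$ is a left inversion of $y$.

As $\f(\xi_2)<0<\f(\xi_1)$, we see that $\f(\zeta_2)\le0$ implies $\f(\zeta_1)\le0$. The latter inequality is strict unless $\f(\zeta_2)=0=q_1=q_2$. But $\ga_1$ and $\ga_2$ are the two extreme left inversions of $b$. If both are left inversions of $y$, then $b$ is a prefix of $y$, so $\ty$ is not a lift.
\end{proof}

Say that $\f$ is \emph{unambiguous} at $z\in P$ if, for each cover of $z$ in $P$, it has the same sign on the roots of all insertions. This is then the sign of the cover. If $\f$ is unambiguous at every element reached from $z_0$ by a zero chain, let $Z(z_0,\f)$ be the set of these elements. We say that $\f$ \emph{cuts at $z_0$} if the signs form a cut with this domain.

\begin{Prop}\label{criterion}
Suppose $\f$ is unambiguous on $Z=Z(z_0,\f)$, and $\f\in E'(\tz)$ for every lift of every $z\in Z$. Then $\f$ cuts at $z_0$ if either
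\begin{itemize}
\item[(i)] each $z\in Z$ is regular or balanced, or
\item[(ii)] for each $z\in Z$ with $\f\notin E(z)$, both $z$ and its zero covers are regular.
\end{itemize}
\end{Prop}

\begin{proof}
By ``upstairs'' we refer to Lemma~\ref{linear} in $\tW$. Assume (i), let $z\in Z$ and $z\le y$, and fix a lift $\ty$. If both $\tz_1$ and $\tz_2$ lie below $\ty$, call $\tz_1$ the \emph{preferred} lift of $z$. Otherwise the only lift below $\ty$ is preferred. The hidden atoms at the preferred lift are positive, and its other atoms are lifts of atoms of $[z,y]$. We claim:
\begin{equation}\label{star}
\parbox{0.85\textwidth}{If $\tz\le\ty$ is a lift of $z$ and $[\tz,\ty]$ has no negative atom, then $\tz$ is preferred and $[z,y]$ has no negative atom.}
\end{equation}
This is clear if only one lift lies below $\ty$. Otherwise $[\tz_2,\ty]$ has a hidden, hence negative, atom, so $\tz=\tz_1$. A negative atom of $[z,y]$ would lift to an atom of $[\tz_2,\ty]$. By the connectivity in Lemma~\ref{linear}, some negative atom of $[\tz_2,\ty]$ that is not hidden would be adjacent to a hidden one. Lemma~\ref{diamond} would then give a negative atom of $[\tz_1,\ty]$.

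For (C1), lift the chain to $\tz\lessdot\tz'\lessdot\ty$. The other atom of $[\tz,\ty]$ is negative. If it is a lift, we are done. If it is hidden, then $\tz=\tz_2$, and Lemma~\ref{diamond} gives a negative atom at $\tz_1$, which must be a lift.

For (C2), the preferred lift of $z'$ has no negative atom and covers a lift of $z$. Apply (C2) upstairs and \eqref{star}.

For (C3), lift the zero chain. All covers in the resulting interval $[\tz,\ty]$ are zero, so none of its atoms is hidden. By Lemma~\ref{hidden}, $\tz$ is the only lift of $z$ below $\ty$. Hence every maximal chain of $[z,y]$ lifts to $[\tz,\ty]$.

For (C4), the preferred lift $\tilde q$ has only positive atoms. Lift the zero chain from $\tilde q$ downwards. By (C2) upstairs and \eqref{star}, it begins at the preferred lift of $z$. So $\tilde q$ is unique by (C4) upstairs.

Now assume (ii). At invariant elements, Lemmas~\ref{linear} and~\ref{insertion} apply. At any other $z\in Z$, the proofs of (C1)--(C3) are unchanged. Let $q$ be as in (C4). By (C2), $[\tz,\ty]$ has no negative atom, so it has a greatest element $\ul d\epsilon$ reached from $\tz$ by a zero chain. A lift of $q$ lies below it, so $q\le\Delta(\epsilon)\le y$. An atom of $[q,\Delta(\epsilon)]$ would give a cover that lifts into $[\tz,\ul d\epsilon]$ and hence is zero. Thus $q=\Delta(\epsilon)$.
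\end{proof}

To construct sweeps at $z$, we use paths of functionals that cut at $z$, along which the value on the root of each insertion decreases strictly from positive to negative. Suppose that $\f_+>\f>\f_-$ on these roots, that $\f_\pm\in E(z)$, and that all functionals on the segments from $\f$ to $\f_\pm$ cut at $z$. The two segments and the rays $\f_\pm\pm\R_{\ge0}h_z$ then form such a path. In the families below, the invariant cuts are always included.

\subsection{Marking a generator}

Here $D=\{s\}$. Say that $\f$ is \emph{$s$-isolated} at $z$ if no neighbour of $s$ lies in $F(z)$ (so $z$ is regular), $\f\in E'(\tz)$, and every frame $\la$ of $\f$ at a half of $z$ satisfies
\begin{equation}\label{iso}
\la(\al_r)\la(s\al_r)>0\quad\text{for all neighbours $r$ of $s$.}
\end{equation}

\begin{Lemma}\label{isolated}
A functional that is $s$-isolated at $z$ cuts at $z$, and these cuts belong to a closed family.
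\end{Lemma}

\begin{proof}
Let $z\lessdot z'$. Halves of $z'$ belonging to the same lift give the same sign. Suppose two halves differ by a move on $M=\{s,r\}$. By Lemma~\ref{halves}(c), they cover the same half of $z$, which has left descent $s$, and the two left roots lie in $\Phi_M\setminus\{\al_s\}$. These roots are non-negative combinations of $\al_r$ and $s\al_r$, so they have the same non-zero sign. Thus $\f$ is unambiguous. A zero insertion preserves the frame, and it cannot create a left descent $r$ that is a neighbour of $s$, since $\la(\al_r)\ne0$. So $\f$ remains $s$-isolated along zero chains, and Proposition~\ref{criterion}(i) applies.

We need a sweep when $\f\notin E(z)$. Then $s\in F(z)$, and all moves between halves of $z$ commute with $s$. So each half $a$ has left descent $s$, and $\mu=\la(\al_s)\ne0$, $\om_sa$, and $\om_ssa$ do not depend on $a$. Both functionals lie in $E'(\tz)$ by Lemma~\ref{lifts}(a), and both are non-negative on the roots of insertions. For small $\ve>0$, take
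\[
\{\f_+,\f_-\}=\{\f-\mu(\om_sa+\ve h_z),\ \f+\mu(\om_ssa+\ve h_z)\}.
\]
These are invariant by Lemma~\ref{lifts}(c). For $\ve=0$, the first leaves $\la(\al_r)$ unchanged and the second leaves $\la(s\al_r)$ unchanged, and each makes the two values equal. Hence \eqref{iso} holds on both segments.
\end{proof}

For the rest of this subsection, let all components of $J$ be singletons. Let $s\in J$, and assume that $s$ lies in no move pair, or else that $C=\{c\}$ and $4\le m=m(s,c)<\infty$. In the latter case put $M=\{s,c\}$ and $k=\lfloor m/2\rfloor$, and list the positive roots of $\Phi_M$ as $\ga_1=\al_s,\ga_2=s\al_c,\ldots,\ga_m=\al_c$. A half $a$ is \emph{critical} if $\ell(a_M)=k$. In the former case, no half is critical.

\begin{Lemma}\label{critical}
Let $M$ be as above, let $z$ be regular, and let $a$ be a half of $z$ with left descent $s$. If $a$ has three left descents, or if $z$ has a critical half, then $a$ is the only half of $z$. If $a$ is critical and $m\ge6$, then $F(z)=\{s\}$.
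\end{Lemma}

\begin{proof}
Let $j\in J\setminus\{s\}$. By (H1), $m(j,c)\ge4$ or $m\ge8$. We have $(\al_j,\ga_3)\le-1$ in the first case and $(\al_j,\ga_4)\le-1$ in the second. By \eqref{finite},
\begin{equation}\label{short}
\parbox{0.85\textwidth}{an element with left descent $j$ has no prefix $scs$ if $m(j,c)\ge4$, and no prefix $scsc$ if $m\ge8$.}
\end{equation}
If no move applies to $a$, the lemma follows. Otherwise a move on some $\{j,c\}$ applies. Since $c$ is not a left descent of $a$, the prefix is $jc\cdots$. By \eqref{short} with $j$ and $s$ interchanged, $m(j,c)=3$, so $m\ge8$. Now $ja$ has left descents $s$ and $c$, hence prefix $w_M$. By \eqref{short}, $a$ is not critical and its only left descents are $s$ and $j$.

Write $a=jcy$, so that $y$ has the prefix $scs\cdots$ of length $m-1$. The move gives $a^*=cjy$. If $csc$ were a prefix of $a^*$, then $j$ would be a left descent of $csy$. If $cj'$ were a prefix, with $j'\in J\setminus\{s,j\}$, then $j'$ would be a left descent of $y$. Both contradict \eqref{short}. So $a^*$ is not critical, and the only move applicable to it leads back to $a$. Hence $z$ has no critical half.
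\end{proof}

Say that $\f$ is \emph{$s$-marked} at $z$ if $z$ is regular, $\f\in E'(\tz)\setminus E(z)$, and the frame $\la$ at a critical half, if there is one, satisfies
\begin{equation}\label{mark}
\la(\al_c)\ne0\quad\text{and}\quad\la(\ga_k)\la(\al_c)\ge0.
\end{equation}
Note that then $s\in F(z)$, by Lemma~\ref{lifts}(c).

\begin{Lemma}\label{marked}
A functional that is $s$-marked at $z$ cuts at $z$, and these cuts belong to a closed family.
\end{Lemma}

\begin{proof}
Suppose two halves of a cover of $z$ differ by the move on $M$. By Lemmas~\ref{halves}(c) and~\ref{critical}, they cover the unique, critical half of $z$, with left roots $\al_c$ and $\ga_{k+1}$. By \eqref{mark}, these have the same non-zero sign. So $\f$ is unambiguous, and each zero cover $z'$ is regular. Suppose $\f\notin E(z')$ and $z'$ has a critical half. Then its frame has $\la(\al_s)\ne0$. Either the half of $z$ below it is critical, or the left root of the insertion is $\ga_k$, so that $\la(\ga_k)=0$. In both cases \eqref{mark} holds at $z'$. Thus $\f$ is invariant or $s$-marked at every element reached by a zero chain, and Proposition~\ref{criterion}(ii) applies.

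If $z$ has no critical half, the line $\f+\R h_z$ gives a sweep. Let $a$ be critical, and by symmetry let $\la(\al_c)>0$. Write $a_M=br$ with $r\in M$ and $\ell(b)=k-1$, and let $T$ be the left descent set of $b^{-1}a$. For small $\ve>0$ and large $N$, put
\[
g_1=\om_s+\ve h_za^{-1},\qquad g_2=(N\om_{S\setminus T}-\om_r)b^{-1}.
\]
Both $g_ia$ lie in $E'(\tz)$. For $g_2$ this follows from Lemma~\ref{lifts}(a), because $F(z)=\{s\}$ if $m\ge6$, while $b=s$, $r=c$, and $F(z)\setminus\{s\}\subseteq T\setminus\{c\}$ if $m\le5$. Both $g_i$ are positive on the left root $\ga$ of any insertion; for $g_2$, note that $b^{-1}\ga$ is a positive root outside $\Phi_T$. Moreover $g_2(\ga_k)<0<g_2(\ga_{k+1})$, so $g_2(\al_s)<0<g_1(\al_s)$.

Put $\la_i=\la-\la(\al_s)g_i/g_i(\al_s)$. Then $\la_ia$ is invariant at $z$. Clearly $\la_1(\al_c)>0$. Also $\la_2(\al_c)>0$, since $\la_2$ agrees with $\la$ on a positive combination of $\ga_k$ and $\ga_{k+1}$. Hence \eqref{mark} holds on the segments from $\la$ to $\la_1$ and $\la_2$, and we may take $\{\f_+,\f_-\}=\{\la_1a,\la_2a\}$.
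\end{proof}

\subsection{Marking a pair}

Return to a component $K=\{s,t\}$ of $J$. For intact $z$, put
\[
f=\om_tb_1v,\qquad g=\om_sb_2v,\qquad p=\om_Cv,\qquad\f_\tau=(1-\tau)f-\tau g,
\]
where $0\le\tau\le1$. These do not depend on $v\in A'$, and $p\in E(z)$ by Lemma~\ref{frames}(b). Only finitely many roots are ever tested below. In an expression $\f+\ve\psi$, we take $\ve>0$ so small that the sign on each of them is that of $\f$, unless $\f$ vanishes there.

\begin{Lemma}\label{pair}
Let $z$ be intact and $\psi\in E(z)$. Then $\f=\f_\tau+\ve\psi$ satisfies the hypotheses of Proposition~\ref{criterion}\textup{(i)} at $z$, where $D=\{t\}$ if $\tau=0$, $D=\{s\}$ if $\tau=1$, and $D=K$ otherwise. The resulting cuts belong to a closed family.
\end{Lemma}

\begin{proof}
Interchanging $s$ and $t$ replaces $\f_\tau$ with $-\f_{1-\tau}$, and we use this symmetry freely. The proof has four parts: we locate the roots of the insertions, verify the hypotheses at $z$, follow the zero covers, and construct a sweep.

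First, let $r_i$ be the last letter of $b_i$, so that $b_1\al_{r_1}=-\be_{k+1}$ and $b_1\al_{r_2}=\be_{k+2}$. Both $\be_{k+1}$ and $\be_{k+2}$ have non-positive product with every simple root other than $\al_t$. Hence, for a root $\be$ with $p(\be)>0$,
\begin{equation}\label{side}
f(\be)=0\quad\Longrightarrow\quad(v\be,\al_{r_2})\le0\le(v\be,\al_{r_1}).
\end{equation}
For such $\be$ we have $f(\be),g(\be)\ge0$, and they are not both zero. Otherwise $v\be$ would be orthogonal to $V_K$, with support disjoint from $K$ and meeting $C$, contrary to \eqref{setting}. An insertion at $z$ with root $\be$ is either \emph{horizontal}, meaning $p(\be)>0$, or \emph{vertical}, meaning $v\be\in\Phi_{J\setminus K}$. In the latter case $f(\be)=g(\be)=0$. If $(b_2v,a')$ is an insertion and $b_2$ is not a prefix of $a'$, then $r_2$ is a left descent of $b_2^{-1}a'=s_{v\be}v$ by Lemma~\ref{halves}(c). This forces $(v\be,\al_{r_2})>0$, so \eqref{side} gives
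\begin{equation}\label{breaks}
f(\be)>0\quad\text{for every insertion that destroys the prefix $b_2$.}
\end{equation}

Second, the frame of $\f_\tau$ at $b_1v$ is $\la_1=(1-\tau)\om_t-\tau\om_s(st)^{k-1}$. It satisfies
\begin{equation}\label{values}
\la_1(\al_s)=-\tau,\qquad\la_1(\be_2)=1-\tau,\qquad\la_1(\be_j)>0\quad(j\ge3),
\end{equation}
because $(st)^{k-1}\be_j=-\be_{j-2}$ for $j\ge3$. It is $\theta$-invariant and vanishes on $V_{J\setminus K}$, and it vanishes on $\al_s$ if $s\notin D$. So $\f\in E'(\tz_1)$ by Lemma~\ref{lifts}(a). The hidden covers of $\tz_1$ correspond to the left roots $\be_{k+2}$ and $\be_{2k}$, so they are positive. By symmetry, $z$ is balanced.

To see that $\f$ is unambiguous, it suffices to compare two halves of a cover that differ by a move on a pair $M$ meeting $D$. If $M=K$, they are $b_1v'$ and $b_2v'$, and the insertions have the same root. If $M=\{s,c\}$, then $\tau>0$. By Lemmas~\ref{halves}(c) and~\ref{intact}, both insertions start at a half $b_1v$ and have left roots in $\Phi_M\setminus\{\al_s\}$. So $f=0<g$ on their roots, and both are negative. The case $M=\{t,c\}$ is symmetric.

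Third, let $z'$ be a zero cover of $z$. Both $\f_\tau$ and $\psi$ vanish on the roots of its insertions, so frames are inherited and $\psi\in E(z')$. If $z'$ is intact, then $\f$ has the same form at $z'$. Suppose it is not.

Let $\tau=0$. By \eqref{breaks}, all halves of $z'$ cover halves $b_1v$, so all frames of $\f_0$ are $\om_t$. A zero insertion cannot create the left descent $t$. Hence, at $z'$ and along any zero chain from it, $t\notin F$, the element is regular, and $\f$ is invariant by Lemma~\ref{frames}(b).

Let $0<\tau<1$. For $c\in C$, the first part shows that $\la_1(\al_c)$ and $\la_1(s\al_c)$ are negative. Together with the symmetric statement, this gives $F(z')\subseteq J$. So all moves between halves of $z'$ lie within $J\setminus K$, and $z'$ has a single lift. By Lemma~\ref{hidden}, that lift covers only one lift of $z$, say $\tz_1$. Then all frames of $\f_\tau$ are $\la_1$, and $F\subseteq J\setminus\{t\}$, at $z'$ and along any zero chain from it. These elements are regular. By \eqref{values} and Lemma~\ref{lifts}(a), $\f$ is $s$-isolated at each of them, and lies in $E'$ for $D=K$ as well. This verifies the hypotheses of Proposition~\ref{criterion}(i).

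Finally, sweeps at elements that are not intact are supplied by Lemmas~\ref{linear} and~\ref{isolated}. At $z$, put $\psi_\pm=\psi\pm\ve'h_z$ with $\ve'>0$ small. Each horizontal cover is zero for exactly one $\f_{\tau'}$. Go through the following functionals in order, with $x\in\R$ decreasing in each line, and with $\tau'$ increasing through the finitely many relevant values:
\[
\begin{array}{ll}
p+\ve(\psi+xh_z), & x>0;\\
\f_{\tau'}+\ve(\psi_++xp), & \tau'<\tau;\\
\f_\tau+\ve(\psi_++xp), & x>0;\\
\f_\tau+\ve\psi; & \\
\f_\tau+\ve(\psi_-+xp), & x<0;\\
\f_{\tau'}+\ve(\psi_-+xp), & \tau'>\tau;\\
-p+\ve(\psi+xh_z), & x<0.
\end{array}
\]
Retain $\f$ and those functionals that vanish on some cover. Each is invariant or of the kind just treated. The vertical covers change sign in the first, fourth, or last line, and the horizontal ones in the middle five. Each cover does so exactly once, so this is a sweep.
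\end{proof}

\subsection{Proof of the main result}\label{final}

The plan is to find a sweep at the bottom of a minimal counterexample. If the sweep separates the atoms, Lemma~\ref{glue} applies. If it does not, we realise the same interval with a shorter top element.

We shall use one elementary observation. If each element of $[u,w]$ covers at most two others, then $[u,w]$ is shellable. Indeed, intervals of length two have two atoms, so every intermediate rank has exactly two elements, and the order complex of the open interval is a join of $0$-spheres. By Lemmas~\ref{dyer}(a) and~\ref{halves}(a), this applies whenever the roots of all insertions lie in a plane.

\begin{proof}[Proof of Theorem~\ref{MT}]
Among all non-shellable intervals in systems satisfying (H1) and (H2), choose $[u,w]$ with $\rho(w)-\rho(u)$ minimal, and then with $\ell(w)$ minimal. We may assume that $w$ involves every generator, so that the roots $\be>0$ with $w\be<0$ span $V$. By the observation, $|S|\ge3$.

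By Lemma~\ref{glue}, every sweep at $u$ from a closed family contains a cut that is zero on all atoms. Note that if $\f$ gives this cut and $-\f$ also cuts at $u$, then all covers in $[u,w]$ are zero, by (C1).

If $\dim E(u)\ge2$, we obtain in this way a non-zero $\f\in E(u)$ for which all covers are zero. Lemma~\ref{subgroup} then contradicts the minimality of $\ell(w)$. So $\dim E(u)=1$. By Lemma~\ref{frames}, the complement $C$ of a core $J$ of $u$ is a single $\theta$-orbit. A component of $J$ with no neighbour in $C$ would generate a direct factor of $W$ on which $[u,w]$ is constant, and it could be removed. Thus \eqref{setting} holds. We now choose a sweep at $u$.

If $J$ has a component $K$ of size two, use Lemma~\ref{pair}. Some $\f=\f_\tau$ is then zero on all atoms, and $-\f$ cuts at $u$ by symmetry.

Otherwise, all components of $J$ are singletons. If some $s\in J$ lies in no move pair, choose it. If not, then $C=\{c\}$, $|J|\ge2$, and all $m(j,c)$ are finite. They are not all $3$, since then $W$ would have type $A_3$ by (H1), and $[u,w]$ would have length at most two. If some $m(s,c)\ge6$, choose that $s$; by Lemma~\ref{critical}, $u$ has no critical half. In the remaining case, (H1) shows that all $m(j,c)$ are $4$ or $5$. If $u$ had critical halves with respect to two generators $s,j\in J$, its only half would have the left inversions $s\al_c$ and $j\al_c$, whose product is at most $-1$. So again we can choose $s$ such that $u$ has no critical half. For a normal half $a$ of $u$, every functional in $\pm\om_sa+\R h_u$ is $s$-marked. By Lemma~\ref{marked}, some $\f\in\om_sa+\R h_u$ is zero on all atoms.

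In each case we have found $\f\ne0$ for which all covers in $[u,w]$ are zero. By the observation, $|S|\ge4$. Every element of $[u,w]$ is regular or balanced. This needs proof only when a single generator $s$ is marked and lies in a move pair $M$. There $|J|\ge3$, so $u$ has only one half by Lemma~\ref{critical}. Hence all halves of all elements have the same frame $\la$, with $\la(\al_s)\ne0$. A move on $M$ would make $\la$ invariant under a non-trivial rotation of $V_M$, which is impossible.

Lift $w$ to $\tilde w$ using a normal half, and lift a maximal chain down to $\tilde u$. All covers in $[\tilde u,\tilde w]$ are zero, so this interval has no hidden elements. By Lemma~\ref{hidden}, it consists of exactly one lift of each element of $[u,w]$, and the two intervals are isomorphic. Apply Lemmas~\ref{subgroup} and~\ref{frames}(a) in $\tW$. They realise $[u,w]$ in a system satisfying (H1) and (H2), with a top element of length $\ell(\tilde w)-2n$. Here $n$ is the number of left inversions on which the frame is non-zero, for a half of $\tilde u$ or equally of $\tilde w$. By minimality and Lemma~\ref{lifts}(b),
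\[
2n\le1+|L_D|,
\]
where $L_D$ refers to the core of $w$.

If a pair was marked, then $L_D\subseteq K$. By \eqref{values}, the frame vanishes on at most one of the $k+1$ left inversions of $b_i$. So $n\ge k\ge2$, a contradiction.

If $s$ alone was marked, then $L_D\subseteq\{s\}$ and $n\ge1$. So $n=1$ and $s\in F(w)$. Write $a=sy$, with frame $\la$. Then $\la s$ vanishes on all left inversions of $y$ but not on $\al_s$, so $y\in W_{S\setminus\{s\}}$. No move applies to an element of $sW_{S\setminus\{s\}}$, because every move pair meets $C$, all elements of $C$ are neighbours of $s$, and a move on $\{s,c\}$ has length at least three. Hence $a$ is the only half of $u$, and all frames equal $\la$. The same argument now gives a half $sy'$ of $w$ with $y'\in W_{S\setminus\{s\}}$. Every element of $sW_{S\setminus\{s\}}$ is the only half of a twisted involution, by Theorem~\ref{word}, Lemma~\ref{halves}(b), and induction on length. So $[u,w]\cong[y,y']_W$, which is shellable by Theorem~\ref{BWthm}. This contradiction completes the proof.
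\end{proof}

\section{Special cases}\label{special}

The hypothesis of Theorem~\ref{MT} can often be read off from the Coxeter graph.

\begin{Cor}
Every Bruhat interval of involutions in $W$ is shellable in each of the following cases:
\begin{itemize}
\item no finite $m(s,t)$ is divisible by $3$;
\item no finite $m(s,t)$ is divisible by $6$ or $7$, and $W$ has no standard parabolic subgroup of type $B_3$, $D_4$, or $H_3$.
\end{itemize}
\end{Cor}

\begin{proof}
Every finite subgroup is conjugate into a finite standard parabolic subgroup. In both cases, these are products of dihedral groups and groups of type $A$. So there is no reflection subgroup of type $B_3$, $D_4$, or $H_3$. If a product of two reflections has finite order greater than two, that order divides some finite $m(s,t)$. This excludes the types $(2,3,6)$ and $(2,3,7)$.
\end{proof}

For instance, the corollary covers every simply laced group whose Coxeter graph is claw-free.

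Since Section~\ref{cuts} does not depend on (H1) or (H2), the opening paragraphs of the proof of Theorem~\ref{MT} give a reduction that is valid in all Coxeter groups.

\begin{Prop}
If some interval of twisted involutions is not shellable, then there is such an interval $[u,w]$ in which $u=\theta(x)^{-1}w_Jx$, where $J$ is split and $S\setminus J$ is a single $\theta$-orbit.
\end{Prop}

To remove the hypotheses of Theorem~\ref{MT}, it is therefore enough to treat these intervals. The arguments of Section~\ref{proof} do not extend as they stand, since components of $J$ of rank three or more bring in the longer initial moves of \cite{HH}.

\end{document}
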